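# Tukey's Method for Ratios: Sharp Simultaneous Fieller Sets with Arbitrarily Weak Denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest valid critical value in two multiple comparison problems for ratios of normal means. The first is to cover all pairwise ratios of $k$ independent means. The second is to compare, pair by pair, $k$ ratios estimated from independent groups with proportional covariance matrices. In both problems the answer is Tukey's studentized range constant, however close the denominators are to zero. The confidence sets for the second problem have a closed form: the half-angles of two Fieller wedges combine by the spherical Pythagorean theorem. We also show that the plug-in critical value used in practice is not valid, and that its coverage can tend to zero. Finally, we give conservative constructions for unknown and for group-specific covariance matrices.

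## 1. Introduction

Experiments often produce several ratios at once. One may want the fold change between every two of $k$ treatments. Or one may ask which of $k$ relative potencies, cost-effectiveness ratios or site-specific instrumental variable estimates differ from each other. For differences of means, the standard answer is the procedure of Tukey (1953) and Kramer (1956), which Hayter (1984) proved to be conservative. For a single ratio, the standard answer is the exact set of Fieller (1954). This set is sometimes unbounded, and Gleser and Hwang (1987) showed that valid sets cannot avoid this.

Combining the two is not automatic, because the joint law of the Fieller pivots depends on the unknown means. Several ways around this have been proposed. Scheffé (1970) and Malley (1982) use constants of the $F$ type, and the inequality of Šidák (1967) gives another valid constant. These do not exploit the structure of pairwise comparisons. Hare and Spurrier (2007) give exact methods for ratios with a common denominator. Dilba, Bretz and Guiard (2006) insert estimated ratios into the joint law and support this plug-in method by simulation.

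Comparing two ratios is harder still, since their common value is a nuisance parameter that may be unidentified. For a single comparison, a $\chi^2_1$ bound is a special case of the result of Guggenberger, Kleibergen, Mavroeidis and Chen (2012). To our knowledge, the smallest constant that is valid for all pairs simultaneously has not been determined in either problem.

In this article we show that it is the studentized range constant in both problems (Theorems 2 and 4), and that the plug-in method is not valid (Theorem 3). The proofs are short, and their only deep input is Hayter's inequality. We also use the description of Fieller's set as a wedge (Guiard, 1989; von Luxburg and Franz, 2009). The device of conditioning on the component of the data along the true mean is due to Kleibergen (2002) and Moreira (2003). Our results concern independent groups. For arbitrarily correlated means, Theorem 2 is equivalent to the generalized Tukey conjecture, which we do not resolve.

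### 1.1 Definitions and notation

Throughout, $k\ge2$ and $\alpha\in(0,1)$. The scale $\sigma$ is estimated by a statistic $s$ that is independent of all other observations, with $\nu s^2/\sigma^2\sim\chi^2_\nu$. The case $\nu=\infty$ means $s=\sigma$. We write $\Phi$ for the standard normal distribution function and $\bar\Phi=1-\Phi$.

Let $S_1,\dots,S_k$ be independent $N(0,\sigma^2)$ variables. *Tukey's constant* $c=c_\nu$ is defined by
$$P\big(|S_i-S_j|\le \sqrt2\,c\,s\ \text{ for all } i<j\big)=1-\alpha .$$
Thus $\sqrt2\,c$ is the upper $\alpha$-quantile of the studentized range. We call a constant *sharp* for a construction if it gives simultaneous coverage at least $1-\alpha$ at all parameter values and no smaller constant does.

We use the following result.

**Hayter's inequality (1984).** *If $W_i\sim N(0,\sigma^2a_i)$ are independent, with $a_i>0$, then*
$$P\big(|W_i-W_j|\le c\,s\sqrt{a_i+a_j}\ \text{ for all } i<j\big)\ge1-\alpha .$$

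## 2. Simultaneous confidence sets for all pairwise ratios

We begin with a geometric form of Hayter's inequality. Fix $t\in\mathbb R^k$, and project both $S$ and the line $\mathbb Rt$ on the $(i,j)$ coordinate plane. If $(t_i,t_j)\neq(0,0)$, the distance from the projected point to the projected line is
$$\frac{|t_jS_i-t_iS_j|}{\sqrt{t_i^2+t_j^2}} .$$
The next lemma says that these distances are hardest to control simultaneously when the line is a main diagonal.

**Lemma 1 (Diagonals are least favorable).** *Let $t\in\mathbb R^k$ be fixed, or random and independent of $(S,s)$. Then the event*
$$E(t)=\Big\{|t_jS_i-t_iS_j|\le c\,s\sqrt{t_i^2+t_j^2}\ \text{ for all } i<j\Big\}$$
*has probability at least $1-\alpha$. Equality holds if $|t_1|=\dots=|t_k|>0$.*

*Proof.* By conditioning we may take $t$ fixed. Suppose first that no $t_i$ vanishes. Dividing by $|t_it_j|$ turns the inequalities into
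$$|W_i-W_j|\le c\,s\sqrt{a_i+a_j},\qquad W_i=S_i/t_i,\quad a_i=t_i^{-2}.$$
Hayter's inequality gives the bound. If all $a_i$ are equal, the definition of $c$ gives equality.

For general $t$, choose $t^{(m)}\to t$ with nonzero coordinates. The defining inequalities are closed conditions in $t$, so $\limsup_m E(t^{(m)})\subset E(t)$. Hence $P(E(t))\ge\limsup_mP(E(t^{(m)}))\ge1-\alpha$. ∎

### 2.1 Geometric construction

Let $X_i\sim N(\mu_i,\sigma^2a_i)$ be independent, with known $a_i>0$. In a one-way layout, $a_i$ is the reciprocal of the $i$th sample size.

**Construction 1 (Confidence sets $R_{ij}$ for the ratios $\mu_i/\mu_j$).**

1. For each pair, draw the axis-parallel ellipse with center $(X_j,X_i)$ and semi-axes $cs\sqrt{a_j}$ and $cs\sqrt{a_i}$.
2. Let $R_{ij}$ be the set of slopes of the lines through the origin that meet this ellipse, that is,
$$R_{ij}=\Big\{r\in\mathbb R:\ |X_i-rX_j|\le c\,s\sqrt{a_i+r^2a_j}\Big\}.$$

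This is Fieller's set with Student's quantile replaced by Tukey's constant. As usual, it can be an interval, the union of two rays, or the whole line.

**Theorem 2 (Tukey's constant is sharp for all pairwise ratios).** *For all $\mu$ and $\sigma$,*
$$P\big(\mu_i/\mu_j\in R_{ij}\ \text{ for all } i\ne j \text{ with }\mu_j\neq0\big)\ge1-\alpha .$$
*Equality holds if the numbers $|\mu_i|/\sqrt{a_i}$ are equal and nonzero.*

*Proof.* Put $S_i=(X_i-\mu_i)/\sqrt{a_i}$ and $t_i=\mu_i/\sqrt{a_i}$. Insert $r=\mu_i/\mu_j$ in the inequality defining $R_{ij}$, and multiply by $|\mu_j|/\sqrt{a_ia_j}$. The result is
$$|t_jS_i-t_iS_j|\le cs\sqrt{t_i^2+t_j^2}.$$
So the coverage event contains $E(t)$, and equals it if no mean vanishes. Now apply Lemma 1. ∎

If $X$ has a general covariance matrix $\sigma^2V$ and we use the corresponding Fieller sets, the same computation gives the Tukey–Kramer event for the variables $(X_i-\mu_i)/\mu_i$. At $\mu=(1,\dots,1)$ this is the Tukey–Kramer event for $V$ itself. This is the equivalence with the generalized Tukey conjecture mentioned in the introduction.

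### 2.2 Comparison to the plug-in confidence sets

For $t$ with nonzero coordinates, put
$$M_t=\max_{i<j}\frac{|t_jS_i-t_iS_j|}{s\sqrt{t_i^2+t_j^2}},$$
and let $c(t)$ be the $(1-\alpha)$-quantile of $M_t$. This is the exact critical value when $\mu_i/\sqrt{a_i}=t_i$. The plug-in method uses $c(\hat t\,)$ with $\hat t_i=X_i/\sqrt{a_i}$. For ratios to a common control it is defined in the same way, with the maximum restricted to the pairs that contain the control.

**Theorem 3 (The plug-in method is not valid).**

*(a) Let $k\ge3$ and $\mu_i=\mu\sqrt{a_i}$ with $\mu\ne0$. Then the plug-in sets for all pairwise ratios have coverage strictly less than $1-\alpha$.*

*(b) Let $X_0\sim N(\mu_0,1)$ with $\mu_0\neq0$ fixed, and let $X_1,\dots,X_k\sim N(0,1)$, all independent and with known variance. Then the coverage of the plug-in sets for the ratios $\mu_j/\mu_0$ tends to $0$ as $k\to\infty$.*

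*Proof.* (a) The variable $M_t$ is continuous in $t$, and its distribution function is continuous and strictly increasing on $(0,\infty)$. So $c(t)$ is continuous. It is invariant under rescaling of $t$, and $c(t)\le c$ by Lemma 1.

We first show that $c(t)<c$ for some $t$. Let $\delta\downarrow0$. For $t=(1,1,1,\delta,\dots,\delta^{k-3})$, the variable $sM_t$ converges to
$$N_1=\max\Big\{\max_{i<j\le3}|S_i-S_j|/\sqrt2,\ \ \max_{j\ge4}|S_j|\Big\}.$$
For $t=(1,\delta,\dots,\delta^{k-1})$, it converges to $N_2=\max_{j\ge2}|S_j|$. Lemma 1 gives $P(N_1\le cs)\ge1-\alpha$.

Given $s$, the events $\{N_1\le cs\}$ and $\{N_2\le cs\}$ impose the same conditions on $S_4,\dots,S_k$. The remaining condition says that a spherical normal vector in the plane lies in a regular hexagon or in a square, respectively, both of inradius $cs$. In a uniformly random direction, the radius of the regular $n$-gon is $cs/\cos\psi$, with $\psi$ uniform on $[0,\pi/n]$. So the square has strictly larger probability, and $P(N_2\le cs)>1-\alpha$. Hence $c(t^*)<c$ for $t^*=(1,\delta,\dots,\delta^{k-1})$ with $\delta$ small.

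At the stated parameter value we have $\hat t=\mu\mathbf 1+S$. The plug-in sets cover exactly when $M_{\mathbf 1}\le c(\hat t\,)$, where
$$M_{\mathbf 1}=\frac{\max_i\hat t_i-\min_i\hat t_i}{\sqrt2\,s}.$$
Their coverage is therefore
$$1-\alpha-P\big(c(\hat t\,)<M_{\mathbf 1}\le c\big).$$
For any value of $s$, a suitable positive multiple of $t^*$, taken as $\hat t$, satisfies $c(\hat t\,)<M_{\mathbf 1}<c$. These inequalities persist on a neighborhood, and $\hat t$ has a positive density. So the subtracted probability is positive.

(b) The true ratios are zero. They are covered exactly when $\max_{1\le j\le k}|X_j|\le\hat c$, where $\hat c$ is the conditional $(1-\alpha)$-quantile, given the data, of $\max_j|Y_j|$ with
$$Y_j=\lambda_jW+\sqrt{1-\lambda_j^2}\,Z_j,\qquad \lambda_j=\frac{|X_j|}{\sqrt{X_j^2+X_0^2}} .$$
Here $W,Z_1,\dots,Z_k$ are new independent standard normal variables.

Fix $L>0$ and define $u=u_k$ by $2k\bar\Phi(u)=L$. Choose $B$ with $P(|W|>B)=\alpha/2$. For $k$ so large that $u>B$, the union bound gives
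$$P\Big(\max_j|Y_j|>u\ \Big|\ X\Big)\le\frac\alpha2+\frac Lk\sum_{j=1}^k\psi_u(\lambda_j),\qquad 
\psi_u(\lambda)=\frac{\bar\Phi\big((u-\lambda B)/\sqrt{1-\lambda^2}\big)}{\bar\Phi(u)} .$$
The identity $(u-\lambda B)^2-(1-\lambda^2)(u^2-B^2)=(\lambda u-B)^2$ shows that
$$\psi_u(\lambda)\le\frac{\bar\Phi(\sqrt{u^2-B^2})}{\bar\Phi(u)}.$$
The right side tends to $e^{B^2/2}$ as $u\to\infty$. Moreover, $\psi_u(\lambda)\to0$ for every $\lambda\in(0,1)$.

The $\lambda_j$ have a common law that does not depend on $k$, so $E\psi_u(\lambda_1)\to0$ by dominated convergence. Markov's inequality now gives $P(\hat c\le u)\to1$. The coverage is thus at most $(1-L/k)^k+o(1)$, which tends to $e^{-L}$. Since $L$ is arbitrary, the claim follows. ∎

Part (a) has a simple explanation. The true parameter sits at the maximum of $c(t)$, so estimation error can only lower the critical value.

## 3. Simultaneous comparisons of several ratios

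Now each group has its own numerator and denominator. We observe independent vectors
$$Z_i=(X_i,Y_i)'\sim N(m_i,\sigma^2a_i\Omega),\qquad i=1,\dots,k,$$
where $a_i>0$ and the positive definite matrix $\Omega$ are known. The ratio in group $i$ is the slope $\rho_i$ of the line through the origin and $m_i$.

Put $V_i=(a_i\Omega)^{-1/2}Z_i$ and $u(\theta)=(\cos\theta,\sin\theta)'$. Write $EV_i=\tau_iu(\theta_i)$, with $\tau_i\in\mathbb R$ and $\theta_i$ defined modulo $\pi$. If $m_i=0$, any fixed choice of $\theta_i$ is allowed. The standardizing maps differ only by scalar factors, so $\rho_i=\rho_j$ if and only if $\theta_i=\theta_j$. We construct confidence sets for all differences $\theta_i-\theta_j$, without any assumption on the strengths $\tau_i$.

**Construction 2 (Confidence arcs $A_{ij}$ for $\theta_i-\theta_j$).**

1. Write $V_i=R_iu(\phi_i)$ in polar coordinates, and draw the disc of radius $h=cs$ around $V_i$.
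2. Let $\beta_i\in(0,\pi/2]$ be the half-angle of the wedge that encloses this disc, so that $\sin\beta_i=\min\{1,h/R_i\}$.
3. Define $\beta_{ij}\in(0,\pi/2]$ by
$$\cos\beta_{ij}=\cos\beta_i\,\cos\beta_j .$$
4. Let $A_{ij}$ be the arc $[\phi_i-\phi_j-\beta_{ij},\ \phi_i-\phi_j+\beta_{ij}]$ modulo $\pi$. Declare $\rho_i\ne\rho_j$ if $0\notin A_{ij}$.

Two cases can occur. If one of the two discs contains the origin, that group carries too little information about its direction. Then $\beta_{ij}=\pi/2$, and the arc excludes nothing. Otherwise $\beta_{ij}$ is the hypotenuse of the spherical right triangle with legs $\beta_i$ and $\beta_j$. It is smaller than $\beta_i+\beta_j$, so two ratios can be declared different although their wedges overlap. For narrow wedges, $\beta_{ij}\approx(\beta_i^2+\beta_j^2)^{1/2}$, which is the usual Tukey–Kramer rule.

**Theorem 4 (Tukey's constant is sharp for comparing ratios).** *For all $m_1,\dots,m_k$ and $\sigma$,*
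$$P\big(\theta_i-\theta_j\in A_{ij}\ \text{ for all } i<j\big)\ge1-\alpha .$$
*In particular, under every configuration of the ratios, the probability of falsely declaring any two of them different is at most $\alpha$. No smaller constant has either property.*

*Proof.* Put $\varepsilon_i=\phi_i-\theta_i$. The components of $V_i$ along and across the true direction are
$$T_i=R_i\cos\varepsilon_i\sim N(\tau_i,\sigma^2),\qquad S_i=R_i\sin\varepsilon_i\sim N(0,\sigma^2).$$
These $2k$ variables and $s$ are independent. By Lemma 1, $P(E(T))\ge1-\alpha$. We show that all arcs cover on $E(T)$.

Fix $i<j$. We may assume $R_i,R_j>h$, since otherwise $A_{ij}$ is the whole circle. Let
$$G=\begin{pmatrix}T_i^2+T_j^2&T_iS_i+T_jS_j\\ T_iS_i+T_jS_j&S_i^2+S_j^2\end{pmatrix},$$
with eigenvalues $\lambda_-\le\lambda_+$. Then
$$\operatorname{tr}G=R_i^2+R_j^2,\qquad \det G=(T_jS_i-T_iS_j)^2=R_i^2R_j^2\sin^2(\varepsilon_i-\varepsilon_j).$$
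On $E(T)$ we have $\det G\le h^2(T_i^2+T_j^2)\le h^2\lambda_+$, and therefore $\lambda_-\le h^2$. On the other hand, $\lambda_+\ge R_i^2>h^2$. So the characteristic polynomial of $G$ is nonpositive at $h^2$:
$$R_i^2R_j^2\sin^2(\varepsilon_i-\varepsilon_j)\le h^2(R_i^2+R_j^2-h^2).\tag{1}$$
Rearranging, (1) is equivalent to
$$\cos^2(\varepsilon_i-\varepsilon_j)\ge\Big(1-\frac{h^2}{R_i^2}\Big)\Big(1-\frac{h^2}{R_j^2}\Big)=\cos^2\beta_{ij}.$$
This says exactly that $\theta_i-\theta_j\in A_{ij}$.

For sharpness, use $h=c's$ with $c'<c$, take all $\theta_i$ equal, and let $\tau_1=\dots=\tau_k=\tau\to\infty$ with the errors held fixed. Then $T_i/\tau\to1$ and $R_i/\tau\to1$. After division by $\tau^2$, the two sides of (1) tend to $(S_i-S_j)^2$ and $2h^2$. The coverage therefore tends to
$$P\big(|S_i-S_j|\le\sqrt2\,c's\ \text{ for all } i<j\big)<1-\alpha .$$
In this configuration, every failure to cover is a false declaration. ∎

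The proof shows why weak denominators do no harm. Given $T$, the groups behave like an unbalanced one-way layout with the unobserved sample sizes $T_i^2$. Hayter's inequality holds for all sample sizes, so we never need to know them.

## 4. Conservative confidence sets for more general covariance matrices

### 4.1 A common unknown covariance matrix

Let $Z_i\sim N(m_i,a_i\Omega)$ be independent, with $\Omega$ unknown. Let $W$ be an independent Wishart matrix with scale $\Omega$ and $\nu\ge2$ degrees of freedom. Define $\ell_{ij}$ as the smaller root of
$$\det\big(Z_iZ_i'/a_i+Z_jZ_j'/a_j-\ell\,W\big)=0 .$$

**Theorem 5 (One degree of freedom pays for the unknown covariance).** *If all $m_i$ lie on one line through the origin, then*
$$P\Big(\max_{i<j}\ell_{ij}\le \frac{c_{\nu-1}^2}{\nu-1}\Big)\ge1-\alpha .$$

*Proof.* The roots do not change under a common invertible linear map. So we may assume that $\Omega=I$ and that the line is the first axis. Write $Z_i/\sqrt{a_i}=(T_i,S_i)'$.

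The product of the two roots is $(T_jS_i-T_iS_j)^2/\det W$. The larger root is at least the Rayleigh quotient $(T_i^2+T_j^2)/W_{11}$. Hence
$$\ell_{ij}\le\frac{(T_jS_i-T_iS_j)^2}{(T_i^2+T_j^2)\,(\det W/W_{11})}.$$
The variable $\det W/W_{11}$ has the $\chi^2_{\nu-1}$ law and is independent of $(S,T)$. Apply Lemma 1 with $t=T$ and $s^2=\det W/((\nu-1)W_{11})$. ∎

### 4.2 Group-specific covariance matrices

Finally, let $(X_i,Y_i)'\sim N\big((\xi_i,\rho_i\xi_i)',\sigma^2\Omega_i\big)$ be independent. The $\Omega_i$ are arbitrary known positive definite matrices, with entries $\omega_{i,xx}$, $\omega_{i,xy}$, $\omega_{i,yy}$. We want confidence sets for the differences $\rho_i-\rho_j$ themselves. Define
$$v_i(r)=\omega_{i,yy}-2r\omega_{i,xy}+r^2\omega_{i,xx},\qquad S_i(r)=\frac{Y_i-rX_i}{\sqrt{v_i(r)}},$$
$$T_i(r)=\frac{X_i}{\sqrt{v_i(r)}}-\frac{\omega_{i,xy}-r\omega_{i,xx}}{v_i(r)}\,S_i(r).$$
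We confine the nuisance parameter by a preliminary confidence set, as in Berger and Boos (1994) and Chaudhuri and Zivot (2011).

**Construction 3 (Confidence sets $D_{ij}$ for $\rho_i-\rho_j$).**

1. Choose $b\ge c$, and let $F_i=\{r:|S_i(r)|\le bs\}$ be the corresponding Fieller sets.
2. Let $D_{ij}$ consist of all differences $r-r'$ with $r\in F_i$, $r'\in F_j$ and
$$|T_j(r')S_i(r)-T_i(r)S_j(r')|\le cs\sqrt{T_i(r)^2+T_j(r')^2}.$$

**Theorem 6 (The sets $D_{ij}$ are conservative and approach the Tukey–Kramer intervals).** *Let $\gamma=kP(|t_\nu|>b)$, where $t_\nu$ is a Student variable with $\nu$ degrees of freedom. For all parameter values,*
$$P\big(\rho_i-\rho_j\in D_{ij}\ \text{ for all } i<j\big)\ge1-\alpha-\gamma .$$
*Suppose moreover that $\xi_i=\tau\xi_i^0$ with $\xi_i^0\ne0$, and let $\tau\to\infty$ with the errors held fixed. Put $\hat\rho_i=Y_i/X_i$. Then, almost surely and in Hausdorff distance,*
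$$\tau\big(D_{ij}-(\hat\rho_i-\hat\rho_j)\big)\to[-cse,\ cse],\qquad e^2=\frac{v_i(\rho_i)}{(\xi_i^0)^2}+\frac{v_j(\rho_j)}{(\xi_j^0)^2}.$$

*Proof.* The variable $S_i(\rho_i)$ is $N(0,\sigma^2)$. It is uncorrelated with $T_i(\rho_i)$, and hence independent of it. By Lemma 1, the inequalities of step 2 hold simultaneously at the true ratios with probability at least $1-\alpha$. Some $F_i$ misses $\rho_i$ with probability at most $\gamma$. This proves the first claim.

For the second claim, the triangle inequality gives
$$\sqrt{v_i(r)}\le\sqrt{v_i(\hat\rho_i)}+\sqrt{\omega_{i,xx}}\,|r-\hat\rho_i|.$$
So every $r\in F_i$ satisfies
$$|r-\hat\rho_i|\,\big(|X_i|-bs\sqrt{\omega_{i,xx}}\big)\le bs\sqrt{v_i(\hat\rho_i)} .$$
Thus $x=\tau(r-\hat\rho_i)$ stays bounded on $F_i$, and likewise $x'=\tau(r'-\hat\rho_j)$ on $F_j$.

Put $g_i=\xi_i^0/\sqrt{v_i(\rho_i)}$, so that $e^2=g_i^{-2}+g_j^{-2}$. Uniformly for bounded $x$, we have $S_i(r)\to-g_ix$ and $T_i(r)/\tau\to g_i$. The conditions of Construction 3 therefore converge to
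$$|g_ix|\le bs,\qquad |g_jx'|\le bs,\qquad |x-x'|\le cse .$$
Hence every limit point of the rescaled sets lies in $[-cse,cse]$.

Conversely, let $|y|<cse$, and take $x=y/(g_ie)^2$ and $x'=-y/(g_je)^2$. Then $x-x'=y$, and both $|g_ix|$ and $|g_jx'|$ are at most $|y|/e<cs\le bs$. All three limiting conditions hold strictly, so $y$ belongs to the rescaled set for all large $\tau$. ∎

The limit is the Tukey–Kramer interval built from the delta-method standard error $se/\tau$. The loss $\gamma$ can be made as small as desired by increasing $b$, and this does not change the limit.

*Summary.* For all pairwise ratios of independent means, we recommend Fieller's sets with Tukey's constant. For comparing ratios from groups with proportional covariance matrices, we recommend Construction 2. In both cases the level is guaranteed in finite samples, and the constant cannot be lowered. For example, with ten groups, known variance and $\alpha=0.05$, it equals $3.16$, against $3.25$ for Šidák's constant and $4.11$ for Scheffé's. The plug-in constant is smaller but does not keep the level. We do not know whether the constants in Section 4 can be replaced by $c_\nu$ without any loss of level.
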